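# Derivation and accuracy of the two boundary model for freezing of biological tissue

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two boundary model of cryosurgery prescribes the blood flow rate by a phenomenological local law. We prove that this law is the limit of a vascular tree, coupled to the Stefan problem, whose vessels dilate on cooling, saturate, and are shut by ice. For an instantaneous response we find the necessary and sufficient condition on the tree and show that, with $N$ generations of equal pressure drop, the error is exactly of order $1/N$. An explicit nonlocal correction reduces the error in the flow rate to order $1/N^2$. At the freezing front itself the local law fails even in the limit, and the flow rate exceeds its predicted maximum by a factor that we compute.

## INTRODUCTION

The planning of a cryosurgical operation rests on a prediction of the frozen region, whose growth is limited by the heat that blood brings to it. The usual description combines a bioheat equation of the Pennes type [1],

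$$c\rho\,\partial_tT=\nabla(k\nabla T)-c_b\rho_b fJ(T-T_a)+S,\tag{1}$$

with the Stefan conditions on the freezing front $\Gamma$,

$$T=T_f,\qquad \rho Lv_n=(k\partial_nT)|_{\rm frozen}-(k\partial_nT)|_{\rm unfrozen}.\tag{2}$$

Here $T$, $T_a$ and $T_f$ are the tissue, arterial and freezing temperatures, $c\rho$ and $c_b\rho_b$ are the heat capacities of tissue and blood, and $k$ is the conductivity. Further, $J$ is the blood flow rate per unit volume, $f$ a countercurrent factor, $S$ the heat source, $L$ the latent heat and $v_n$ the speed of the front.

Gafiychuk, Lubashevsky and Andrushkiw [2] closed these equations by taking $J$ to be an average of the true flow rate $J_t$,

$$J-\nabla\Big(\frac{k}{c\rho J}\nabla J\Big)=J_t,\tag{3}$$

and by postulating the regulation law

$$\tau\,\partial_tJ_t+\phi J_t=J_0\ \ \text{in unfrozen tissue},\qquad J_t=0\ \ \text{in frozen tissue}.\tag{4}$$

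Here $J_0$ is the normal flow rate and $\tau$ is a delay. In a tumor $\phi=1$. Elsewhere $\phi=(T-T_f)/(T_a-T_f)$ down to a temperature $T_{vr}$ at which the vessels are fully dilated, and below it $\phi$ keeps a constant value $\epsilon$. The two boundaries of the model are $\Gamma$ and the isotherm $T=T_{vr}$. Between them the stationary flow rate takes its largest value, $J_0/\epsilon$.

Lubashevsky and Gafiychuk [3,4] showed that a tree in which each artery responds to the blood in the paired vein gives a local law when the response is linear. Their treatment of freezing [4, Sec. 13.3] is qualitative, and replaces the true temperature by a "seeming" one. For a nonlinear response, W. Lubashevsky, I. Lubashevsky and Mahnke [5,6] studied prescribed fields numerically, without closure of vessels. They found the flow to be nearly local, with a nonlocal part of either sign, and suggested that the local part depends only on the response of a single vessel. We know of no error estimate for (4) and no existence theorem for (1)–(4). The cancellation behind the linear theory breaks down at both boundaries.

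In this paper we take (1)–(3) as given and derive (4), for an arbitrary tree and an arbitrary Lipschitz response. We first solve the network equations and show that the flow never falls below the local law precisely when the response is convex (Result A). We then prove well-posedness and convergence of the full free boundary problem, with an error estimate (Results B and C). Finally we find the leading correction, show that the estimate is sharp, and determine the flow at the front (Results D–F).

## NETWORK MODEL

Let the tissue occupy the unit cube $Q$. We write $\langle\psi\rangle=\int_Q\psi\,dx$ and $\|\psi\|=\langle|\psi|\rangle$. Put $\theta=(T_a-T)/(T_a-T_f)$, let $e$ be the dimensionless enthalpy deficit, and let $\lambda>0$ be the dimensionless latent heat.

The temperature $\theta(e)$ and the heat flux potential $\beta(e)$ both equal $e$ for $e\le1$, equal $1$ on $[1,1+\lambda]$, and increase linearly beyond. The unfrozen fraction $\chi(e)$ falls linearly from $1$ to $0$ on $[1,1+\lambda]$ and is constant on either side. Measuring $J$ in units of $J_0$ and writing $j=J_t/J_0$, we put (1)–(3) in the weak form

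$$\partial_te-\nabla^2\beta(e)=F:=q-\gamma J\theta,\qquad J-\kappa\nabla^2\ln J=j.\tag{5}$$

Both equations hold throughout $Q$, with zero flux through the walls. The constants are $\gamma>0$ and $\kappa\ge0$, where $\kappa=0$ means $J=j$. The initial value $e_0$ is bounded. The source $q=q_0+q_1\theta+q_2\chi$ has bounded coefficients $q_i(x,t)$ and represents the probe and metabolism. A state is called *sharp* if $\chi\in\{0,1\}$ almost everywhere.

The vessels react to the signal $\sigma=m\min\{\theta^+,1\}$, where $m(x)$ is $0$ in the tumor and $1$ outside it, as in [2]. Their response is any Lipschitz function $\phi:[0,1]\to[\epsilon,1]$ with $\phi(0)=1$ and $\epsilon>0$. The response of [2] is

$$\phi(\sigma)=\max\{1-\sigma,\epsilon\}.\tag{6}$$

Consider any finite rooted tree of artery–vein pairs $v$, called vessels. Each supplies a territory $Q_v$ of positive volume. The root supplies $Q$, and the territories of the daughters of $v$ partition $Q_v$. The last vessels feed a terminal bed of parallel microvessels, one at each point, of which the fraction $\chi$ is open.

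The total pressure drop is $1$. In the normal state $j=1$, the drop across $v$ is $\delta_v>0$, and the drop across the terminal bed is a fixed number $\delta\in(0,1)$. Thus the $\delta_v$ add up to $b=1-\delta$ along every path.

We use the normal pressure drop $s\in[0,b)$ as a coordinate along the tree. The territories of the vessels present at level $s$ partition $Q$. Let $E_s$ denote averaging over each of them, and put $\chi_s=E_s\chi$. These operators do not increase $\|\cdot\|$, and $E_sE_r=E_s$ for $s\le r$.

Let $y_s(x)$ be the conductance, relative to normal, of the vessel supplying $x$ at level $s$, and let $Y(x)$ be that of the open microvessels at $x$. Kirchhoff's laws for the pressure $p_s(x)$ and the flow $j\ge0$ are

$$p_s=1-\int_0^s\frac{E_rj}{y_r}\,dr,\qquad j=\frac{\chi Y}{\delta}\,p_b.\tag{7}$$

A vein carries the flow-weighted signal $\sigma_s=E_s(j\sigma)/E_sj$. For $\tau>0$ the conductances start from $1$ and obey

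$$\tau\,\partial_ty_s=\chi_s\,[1-\phi(\sigma_s)y_s],\qquad \tau\,\partial_tY=\chi\,[1-\phi(\sigma)Y].\tag{8}$$

For $\tau=0$ we read (8) as $y_s=1/\phi(\sigma_s)$ and $Y=1/\phi(\sigma)$. In both cases the conductances lie in $[1,1/\epsilon]$. We shall see that $E_sj=0$ only where $\chi_s=0$, so $\sigma_s$ is defined wherever it is needed.

The mixing rule and the instantaneous response are those of [3,5]. The terminal bed closed by ice and the form of (8), in which a frozen vessel keeps its calibre, are our modelling choices. We call (5), (7), (8) the *network model*.

For $0\le a\le b$, the *model cut at $a$* is obtained by replacing $E_s$ by the identity for $s\ge a$. At those levels $\sigma_s=\sigma$ and $y_s=Y$. The choice $a=b$ is the network model. For $a=0$ the tree disappears, and (7) gives

$$j=\frac{\chi Y}{\delta+b\chi}.\tag{9}$$

Where $\chi=1$ we have $j=Y$, which obeys (4), and where $\chi=0$ we have $j=0$. So the model cut at $0$ is the *two boundary model*, completed by a rule for partly frozen tissue.

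Below, $C$ denotes constants that may depend on the data, on $\delta,\phi,\tau$ and on the time horizon $t_*$, but never on the tree or the cut. The sign $\asymp$ means inequalities in both directions with such constants.

## BLOOD FLOW DISTRIBUTION

Let us fix an instant and any cut. For $\tau>0$ the conductances are then given. Put

$$M=\frac1{\delta\epsilon},\qquad \xi=\frac{\chi Y}{\delta}\in[\chi,M],\qquad \zeta=\xi\,(1,\sigma).$$

For vectors $z=(z_1,z_2)$ with $0\le z_2\le z_1$, define $\Phi(z)=z_1\phi(z_2/z_1)$, with $\Phi(0)=0$. Let $U_s=\Phi$ if $\tau=0$, and $U_s(z)=z_1/y_s$ if $\tau>0$. Then $U_s$ is homogeneous of degree one, and (7) reads $\partial_sp_s=-U_s(E_s(\zeta p_b))$.

For any solution, $p_b\le p_s$ and $E_sp_s=p_s$. Hence $-\partial_sp_s\le E_sj\le Mp_s^+$, and so $p_s\ge\exp(-M)$. We may therefore define $z_s=E_s(\zeta p_b)/p_s$ and $u_s=U_s(z_s)$, which gives

$$p_s=\exp\Big(-\int_0^su_r\,dr\Big),\qquad j=\xi p_b,\qquad \exp(-M)\,\chi_s\le z_{s,1}\le M.\tag{10}$$

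Multiply the identity $p_b/p_s=1-\int_s^bu_r(p_b/p_r)\,dr$ by $\zeta$ and apply $E_s$. Since $E_s=E_sE_r$ and $E_r(u_r\zeta p_b/p_r)=u_rz_r$, we obtain

$$z_s=E_s\Big[\zeta-\int_s^bU_r(z_r)\,z_r\,dr\Big].\tag{11}$$

Conversely, a solution is constructed from the leaves by the series–parallel rule [7]. Put $z_b=\zeta$. In a vessel $v$ that ends, or is cut, at level $s^+$, let $z^+$ be the mean of $z_{s^+}$ over $Q_v$, and set

$$z_s=\frac{z^+}{1+(s^+-s)\,U_s(z^+)}.\tag{12}$$

For $s\ge a$ use (12) pointwise, with $s^+=b$ and $z^+=\zeta$. Define $p_s$ and $j$ by (10). Then $p_sz_s$ is constant along each vessel and is averaged at each branching. It therefore equals $E_s(\zeta p_b)$, and (7) holds.

If $z_1\ge z_1'>0$, then $|z_2/z_1-z_2'/z_1'|\le2|z-z'|/z_1$. Consequently, whenever $0\le\alpha\le Kz_1$ and $0\le\alpha'\le Kz_1'$,

$$|\alpha\,\phi(z_2/z_1)-\alpha'\phi(z_2'/z_1')|\le|\alpha-\alpha'|+CK|z-z'|.\tag{13}$$

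Taking $\alpha=z_1$ shows that $\Phi$ is Lipschitz. So the integrand of (11) is Lipschitz on the range (10), and Gronwall's inequality gives uniqueness. This is the standard argument for backward equations with conditional expectations [8].

Now take the full network with $\tau=0$, and put $\pi_s=p_s/(1-s)$ and $g_s=1-(1-s)u_s\le1$. Then (10) becomes

$$j=\frac{\chi}{\phi(\sigma)}\,\pi_b,\qquad \pi_s=\exp\int_0^s\frac{g_r}{1-r}\,dr.\tag{14}$$

If $\phi$ is convex, so is $\Phi$, and we claim that $g_s\ge0$. At the terminal bed, $\Phi(\zeta)=\chi/\delta\le1/(1-b)$. If $\Phi(z_{s^+})\le1/(1-s^+)$, then Jensen's inequality gives the same bound for $\Phi(z^+)$, and (12) gives $u_s\le1/(1-s)$. The claim follows by induction, and so $\pi_b\ge1$.

For the response (6), call a territory *pure* if it is unfrozen and $\sigma-(1-\epsilon)$ does not change sign in it. On a pure territory $\Phi$ acts linearly on the values of $\zeta$. All the preceding inequalities are then equalities, and $g=0$ in that vessel and its descendants. Let $s_*(x)$ be the sum of $\delta_v$ over the vessels supplying $x$ whose territories are not pure. Then (14) gives $\pi_b\le1/(1-s_*)$.

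Suppose instead that $\phi$ is not convex. Then $\phi(\bar\sigma)>\alpha_1\phi(\sigma^1)+\alpha_2\phi(\sigma^2)$ for some convex combination $\bar\sigma=\alpha_1\sigma^1+\alpha_2\sigma^2$. Take a single vessel and unfrozen tissue, with $\sigma=\sigma^i$ on volumes proportional to $\alpha_i\phi(\sigma^i)$. Equation (7) gives

$$\frac1{\pi_b}=\delta+\frac{b\,\phi(\bar\sigma)}{\alpha_1\phi(\sigma^1)+\alpha_2\phi(\sigma^2)}>1.$$

We have proved the following.

**Result A.** *The network equations determine the flow uniquely. For $\tau=0$, the inequality $j\ge\chi/\phi(\sigma)$ holds for all trees and all states if and only if $\phi$ is convex. For the response (6), at every unfrozen point,*

$$\frac1{\phi(\sigma)}\le j\le\frac1{\phi(\sigma)\,(1-s_*(x))}.\tag{15}$$

The response used in [5,6] is not convex, which is consistent with the loss of flow seen there outside a weakly excited region.

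## TWO BOUNDARY LIMIT

We use the following facts from the $L^1$ theory of degenerate diffusion [9–11]. For given bounded $e_0$ and $F$, the first equation in (5), with zero-flux or periodic conditions, has a unique bounded weak solution, continuous in time in $L^1$. It satisfies $d\langle e\rangle/dt=\langle F\rangle$ and $\|e(t)\|_\infty\le\|e_0\|_\infty+\int_0^t\|F\|_\infty\,dt'$. Any two such solutions satisfy

$$\|(e-e')^+(t)\|\le\|(e_0-e_0')^+\|+\int_0^t\!\!\int_{\{e\ge e'\}}(F-F')^+\,dx\,dt'.\tag{16}$$

Consider the second equation in (5), with $\kappa>0$, $0\le j\le M$ and $\langle j\rangle>0$. Its solution $\psi=\ln J$ is the minimizer in $H^1$ of

$$\big\langle\tfrac\kappa2|\nabla\psi|^2+\exp\psi-j\psi\big\rangle.$$

This functional is strictly convex, and it is coercive by the Poincaré and Jensen inequalities. Truncating $\psi$ from above at $\ln M$ does not increase it, so $J\le M$. Test the equation with $1$, and the difference of two equations with increasing approximations of the indicator of $\{\psi>\psi'\}$. This gives

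$$\langle J\rangle=\langle j\rangle,\qquad \|(J-J')^+\|\le\|(j-j')^+\|.\tag{17}$$

With $J=0$ for $j\equiv0$, these relations hold in all cases.

Let us compare two states on the same tree. Either they have the same cut, or the unprimed one is uncut and the primed one is cut at $a$. Their distance is

$$d=\|e-e'\|+\|Y-Y'\|+\int_0^b\|y_s-y_s'\|\,ds,$$

where the last two terms are omitted if $\tau=0$. For equal cuts put $\omega_s=0$. Otherwise let $E_s$ refer to the uncut tree, and put $\omega_s=0$ for $s<a$ and

$$\omega_s=\|\chi'-E_s\chi'\|+\|\sigma'-E_s\sigma'\|+\|Y'-E_sY'\|\qquad(s\ge a).$$

For $s\ge a$, formula (12) gives

$$z_s'=\frac{\chi'Y'\,(1,\sigma')}{\delta+(b-s)\chi'}.\tag{18}$$

For any Lipschitz function $H$ we have $\|H(\psi)-E_sH(\psi)\|\le2\,{\rm Lip}(H)\,\|\psi-E_s\psi\|$, because $E_s$ leaves $H(E_s\psi)$ unchanged. So (18) yields $\|z_s'-E_sz_s'\|\le C\omega_s$ at the levels where the averaging operators differ.

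Subtract the two equations (11). At those levels, and only there, the extra term $E_sz_s'-z_s'$ appears. Hence

$$\|z_s-z_s'\|\le Cd+C\omega_s+C\int_s^b\|z_r-z_r'\|\,dr.$$

By Gronwall's inequality, $\int_0^b\|z_s-z_s'\|\,ds\le C(d+\omega)$, where $\omega=\int_0^b\omega_s\,ds$.

Put $W_s=\chi_s\phi(\sigma_s)$, so that (8) reads $\tau\partial_ty_s=\chi_s-W_sy_s$. Since $\sigma_s=z_{s,2}/z_{s,1}$, the lower bound in (10) allows us to apply (13) with $\alpha=\chi_s$. Also $\|\chi_s-\chi_s'\|\le\|\chi-\chi'\|+\omega_s$. Using (10) for $j$ and (17) for $J$, we conclude that for bounded states

$$\|j-j'\|+\|F-F'\|+\int_0^b\big(\|\chi_s-\chi_s'\|+\|W_s-W_s'\|\big)\,ds\le C(d+\omega).\tag{19}$$

Existence now follows by iteration. Given a history of $(e,Y,y_s)$, compute $F$, $\chi_s$ and $W_s$. Then solve the Stefan problem with this source, and the linear equations (8) with these coefficients.

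Since $\epsilon\chi_s\le W_s\le\chi_s$, the new $y_s$ stays in $[1,1/\epsilon]$, and likewise the new $Y$. Since $|F|\le C(1+|e|)$, the bound $\|e(t)\|_\infty\le R(t)$ is preserved, where $\dot R=C(1+R)$ and $R(0)=\|e_0\|_\infty$. By (16), and (19) with $\omega=0$, the distance between two new histories is at most $C\int_0^td\,dt'$. So some power of the iteration is a contraction on $[0,t_*]$, for every $t_*$. The same inequality gives uniqueness.

For the solutions of the uncut and the cut model with the same data, (16), (8) and (19) give $d(t)\le C\int_0^t(d+\omega)\,dt'$. To express $\omega$ in terms of $e'$, define

$$\Omega_a[\psi]=\int_a^b\|\psi-E_s\psi\|\,ds.$$

The fields $\chi'$ and $\sigma'$ are Lipschitz functions of $(e',m)$, and so is $Y'$ when $\tau=0$. When $\tau>0$, compare $Y'$ with the solution of its equation (8) in which $e',m$ are replaced by $E_se',E_sm$. That solution is constant on each territory, so

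$$\|Y'-E_sY'\|(t)\le C\int_0^t\big(\|e'-E_se'\|+\|m-E_sm\|\big)\,dt'.$$

In all cases, Gronwall's inequality and (19) give

$$\sup_{t\le t_*}\|e-e'\|+\int_0^{t_*}\|j-j'\|\,dt\le C\int_0^{t_*}\big(\Omega_a[e'(t)]+\Omega_a[m]\big)\,dt.\tag{20}$$

For $a=0$ the solution $e'$ does not depend on the tree. Let $x_v$ be the centroid of $Q_v$, and define

$$\eta=\Omega_0[x]=\sum_v\delta_v\int_{Q_v}|x-x_v|\,dx.$$

This is the mean size of a territory, weighted by the pressure drop. We have $\Omega_0[\psi]\le2\,{\rm Lip}(\psi)\,\eta$ and $\Omega_0[\psi]\le2\|\psi\|$. Since Lipschitz functions are dense in $L^1$, $\eta\to0$ implies $\Omega_0[\psi]\to0$ for every integrable $\psi$. Dominated convergence in (20) completes the proof of our main statement.

**Result B.** *For every tree, cut, response $\phi$ and delay $\tau\ge0$, the problem (5), (7), (8) has a unique bounded weak solution for all $t>0$. In particular, this holds for the two boundary model. The network solution $e$ and the solution $e'$ of the model cut at $a$ satisfy (20). Along any sequence of trees with $\eta\to0$, the enthalpy, temperature, frozen fraction and blood flow rate converge in $L^1(Q\times(0,t_*))$ to those of the two boundary model.*

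To obtain a rate, consider the *cubic tree* of [3]. Its generations $n=0,\dots,N-1$ supply the dyadic cubes of side $2^{-n}$, with drops $\delta_n$. Extend functions from $Q$ by even reflection to the torus of side $2$, and put

$$V[\psi]=\sup_{h\ne0}|h|^{-1}\int|\psi(x+h)-\psi(x)|\,dx.$$

This seminorm is equivalent to the total variation and does not exceed it. We say that the data have bounded variation if $V[e_0]$, $V[m]$ and $\sup_tV[q_i]$ are finite. For $s$ in generation $n$,

$$\|\psi-E_s\psi\|\le C2^{-n}V[\psi],\qquad V[E_s\psi]\le3V[\psi].\tag{21}$$

The first bound follows by averaging over shifts $|h|\le\sqrt3\,2^{-n}$. For the second, note that the jump of $E_s\psi$ across a face, times the area of the face, is at most $2^n\int|\psi(x+h)-\psi(x)|\,dx$. Here the integral is over an adjacent cube and $h$ is an edge vector. Summing over the faces bounds the total variation of $E_s\psi$ by $3V[\psi]$.

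We now repeat the proof of (19) with $V$ in place of the norm of a difference. Put $\mathcal V=V[e]+V[Y]+\int_0^bV[y_s]\,ds$, again keeping only the first term if $\tau=0$. From (11) and (21),

$$V[z_s]\le C(1+\mathcal V)+C\int_s^bV[z_r]\,dr.$$

If $\mathcal V$ is finite, then $V[z_s]$ is bounded in $s$, because $z_s$ is either constant on finitely many cubes or given by (18). Gronwall's inequality, (10) and (13) therefore bound $V[j]$ and $\int_0^bV[W_s]\,ds$ by $C(1+\mathcal V)$.

The reflected equations (5) commute with translations. Hence $V[J]\le V[j]$ by (17), and $V[e(t)]\le V[e_0]+\int_0^tV[F]\,dt'$ by (16). Successive iterates, started from $e=e_0$ and unit conductances, thus satisfy $\mathcal V_{i+1}(t)\le C+C\int_0^t\mathcal V_i\,dt'$. They are uniformly bounded, and lower semicontinuity gives $V[e(t)]\le C$ for every cut. Substituting this and (21) into (20), we obtain the following.

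**Result C.** *Take a cubic tree and data of bounded variation. The model that keeps the first $n$ generations, and uses the local law below them, satisfies*

$$\sup_{t\le t_*}\|e-e'\|+\int_0^{t_*}\|j-j'\|\,dt\le C\sum_{i=n}^{N-1}\delta_i2^{-i}.\tag{22}$$

*For equal drops $\delta_i=b/N$, the error is at most $C2^{-n}/N$. The case $n=0$ is the two boundary model.*

## ERROR OF THE TWO BOUNDARY MODEL

From now on let $\tau=0$ and let $\phi$ be convex, as it is in (6). Fix a sharp state, for which (9) gives $j^0=\chi/\phi(\sigma)$. Put

$$w=j^0\,(1,\sigma),\qquad g_s^0=1-\Phi(E_sw),\qquad D=\int_0^b\langle\chi g_s^0\rangle\,ds.$$

These quantities are computed from the temperature field without solving for the flow. Since $\Phi(w)=\chi$, Jensen's inequality gives $1-\chi_s\le g^0_s\le1$.

The definition of $z_s$ gives $1-g_s=\Phi\big(E_s(w\,\pi_b/\pi_s)\big)$. From (14) and $0\le g\le1$,

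$$\frac{\pi_b}{\pi_s}-1=\int_s^b\frac{\pi_r}{\pi_s(1-r)}\,g_r\,dr,\qquad 1\le\frac{\pi_r}{\pi_s(1-r)}\le\frac1{(1-r)^2}.$$

As $\Phi$ is Lipschitz and $|w|\le C\chi$, it follows that

$$|g_s-g_s^0|\le C\,E_s\Big[\chi\int_s^bg_r\,dr\Big].\tag{23}$$

Write $\mu(s)=\langle\chi g_s\rangle$ and $\mu^0(s)=\langle\chi g_s^0\rangle$. Then (23) gives $|\mu-\mu^0|\le C\int_s^b\mu$. Integration gives $\int_s^b\mu^0\le C\int_s^b\mu$, and Gronwall's inequality gives the reverse bound. Since $j-j^0=j^0(\pi_b-1)$, we find

$$j\ge j^0,\qquad \|j-j^0\|\asymp D.\tag{24}$$

The same formulas give the correction itself. As $(1-s)^{-2}\le1+Cs$, we have $|\pi_b-1-\int_0^bg_s\,ds|\le C\int_0^bs\,g_s\,ds$. By (23), $\int_0^b\|g_s-g_s^0\|\,ds\le C\int_0^bs\,\mu\,ds$. Moreover,

$$\int_0^bs\,\mu\,ds=\int_0^b\!\!\int_s^b\mu\,dr\,ds\le C\int_0^bs\,\mu^0\,ds.$$

Finally, $\chi g_s^0=\chi[\Phi(w)-\Phi(E_sw)]$, so $\mu^0\le C\|w-E_sw\|$. For a cubic tree and a state of bounded variation, this is at most $C2^{-n}$ in generation $n$. Writing $\langle\cdot\rangle_v$ for the mean over $Q_v$, we arrive at the corrected law.

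**Result D.** *For every tree and every sharp state, (24) holds and*

$$j(x)=\frac{\chi}{\phi(\sigma)}\Big[1+\sum_{v:\,x\in Q_v}\delta_v\big(1-\Phi(\langle w\rangle_v)\big)\Big]+\mathcal R(x),\qquad \|\mathcal R\|\le C\int_0^bs\,\mu^0\,ds.\tag{25}$$

*For a cubic tree with equal drops and a state of bounded variation, $\|\mathcal R\|\le C/N^2$.*

For the response (6) we have $\Phi(z)=\max\{z_1-z_2,\epsilon z_1\}$. With $\sigma_{vr}=1-\epsilon$, the terms of (25) become

$$1-\Phi(\langle w\rangle_v)=\langle1-\chi\rangle_v+\min\Big\{\big\langle j^0(\sigma-\sigma_{vr})^+\big\rangle_v,\ \big\langle j^0(\sigma_{vr}-\sigma)^+\big\rangle_v\Big\}.\tag{26}$$

Each boundary contributes one term. The first is present when the territory contains ice, and the second when it contains both saturated and unsaturated tissue.

Let us transfer (24) to the free boundary problem. Suppose that the two boundary solution $e'$ is sharp for almost all $t$, and that $\theta'\ge\theta_0>0$. Let $\hat j$ be the flow that the network would give in the state $e'(t)$, and let $\hat J$ be its average (5). Let $D(t)$ be computed from $e'(t)$.

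By (19), $\|j-\hat j\|\le C\|e-e'\|$. Hence (16), (24) and Gronwall's inequality give $\sup_t\|e-e'\|\le C\int_0^{t_*}D\,dt$. In the other direction, (17) and (24) give $\hat J\ge J'$ and $\langle\hat J-J'\rangle\asymp D$. The heat balance reads

$$\gamma\int_0^{t_*}\langle(\hat J-J')\theta'\rangle\,dt=-\langle e-e'\rangle(t_*)+\int_0^{t_*}\big\langle q-q'-\gamma(J\theta-\hat J\theta')\big\rangle\,dt.$$

Its right side is at most $C\sup_t\|e-e'\|$. Therefore, with constants depending also on $\theta_0$,

$$\sup_{t\le t_*}\|e-e'\|\asymp\int_0^{t_*}D\,dt,\qquad D\ge\int_0^b\langle\chi_s'(1-\chi_s')\rangle\,ds=\tfrac12\,\Omega_0[\chi'],\tag{27}$$

where now $\chi_s'=E_s\chi'$. For a cubic tree, the root alone contributes $\delta_0\langle\chi'\rangle(1-\langle\chi'\rangle)$ to the last integral.

Solutions of this kind exist. Take $m=1$, $0<l<1$ and $B=1+(\cos\pi x_i-\cos\pi l)/4$. Define $e'$ by $\beta(e')=B$, and take $q=\gamma J'\theta'-\nabla^2B$. Then $e'$ is a sharp stationary solution with data of bounded variation. It has $\theta'\ge1/2$, and its frozen region is $x_i<l$.

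If the network solutions converge to all of these, then (27) gives $\Omega_0[\mathbf 1_{x_i>l}]\to0$ for every $i$ and $l$. Since $x_i=\int_0^1\mathbf 1_{x_i>l}\,dl$, dominated convergence then gives

$$\eta\le\sum_{i=1}^3\int_0^1\Omega_0[\mathbf 1_{x_i>l}]\,dl\to0.$$

The sign of the error can be determined when $\kappa=0$. Let $e'$ be sharp, with $\theta'\ge0$, and put $F_0(e)=q-\gamma\chi\theta/\phi(\sigma)$. This function is locally Lipschitz in $e$, and $F'=F_0(e')$. On the set $\{e\ge e'\}$ we have $\theta\ge0$, so Result A gives $F\le F_0(e)$ there. Thus $(F-F')^+\le C(e-e')$ on that set, and (16) yields $e\le e'$. We collect these conclusions.

**Result E.** *Let $\tau=0$ and let $\phi$ be convex.*

1. *The network solutions along a sequence of trees converge to the two boundary solution for all data if and only if $\eta\to0$.*
2. *Take cubic trees with equal drops and data of bounded variation. Let $e'$ be sharp, with $\theta'\ge\theta_0>0$ and with both phases present during some time interval. Then $\sup_t\|e-e'\|\asymp1/N$.*
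3. *If $\kappa=0$ and $e'$ is sharp with $\theta'\ge0$, then for every tree the two boundary model predicts a temperature no higher than that of the network. Its frozen region contains that of the network.*

For example, take cubic trees with drops $\delta_n\propto\varrho^n$, weights of the kind considered in [6]. The two boundary model is their limit as $N\to\infty$ exactly when $\varrho\ge1$.

## BLOOD FLOW AT THE FREEZING FRONT

Take the response (6), $\tau=0$, and cubic trees with equal drops. Fix a sharp state that is frozen for $x_1<l$, and is unfrozen with $\sigma\ge\sigma_{vr}$ in a layer $l<x_1<l+l'$. Consider a point of this layer at distance $d_N$ from the front, where

$$N^{-1}\log_2(1/d_N)\to\nu\in(0,1].$$

Except for a bounded number of generations, the cubes containing this point lie in $x_1<l+l'$. The exceptional generations contribute $O(1/N)$ to $\ln\pi_b$.

Consider one of the remaining cubes, of generation $n$. A subcube not cut by the front is either frozen or pure, so $\chi g_r=0$ on it. The cut subcubes of generation $i\ge n$ fill at most a fraction $2^{n-i}$ of the cube. Thus (23) gives $|g_s-g_s^0|\le C/N$.

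By (26), $g_s^0$ is the frozen fraction of the cube. Writing $\{\cdot\}$ for the fractional part, this is $\{2^nl\}$ if $\{2^nl\}+2^nd_N<1$, and zero otherwise.

For almost every $l$, the sequence $\{2^nl\}$ is equidistributed in $[0,1]$ by Borel's theorem [12]. Fix $\nu'<\nu<\nu''$. For large $N$, the frozen fraction vanishes when $n>\nu''N$. When $n<\nu'N$ we have $2^nd_N\to0$ uniformly, so the frozen fraction equals $\{2^nl\}$ for all but $o(N)$ values of $n$. Its mean value is $1/2$. Summing by parts in (14), and letting $\nu',\nu''\to\nu$, we obtain

$$\ln\pi_b\to\frac12\int_0^{b\nu}\frac{ds}{1-s}.$$

**Result F.** *For almost every position $l$ of the plane front, the true blood flow rate at distance $d_N$ from it satisfies*

$$J_t\to\frac{J_0}{\epsilon\sqrt{1-(1-\delta)\nu}}\qquad(N\to\infty).\tag{28}$$

*At the scale of the smallest vessels, $\nu=1$, it exceeds the maximum $J_0/\epsilon$ of the two boundary model by the factor $\delta^{-1/2}$.*

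Thus the two boundary model is the limit of the vascular network when the territories that carry the pressure drop are small, and its error is controlled by (20). For an instantaneous response that condition is also necessary, and the error comes from the vessels whose territories meet the two boundaries. It can be reduced by using (25), or by keeping a few generations as in (22). The convergence is not uniform, since the extremely cooled layer has a thin rim of increased flow next to the ice.

These conclusions have three limitations. Equations (1)–(3) are assumed rather than derived. The lower bounds and the correction require $\tau=0$, a convex response and a sharp front. Finally, the constants $C$ are not uniform as $\delta$ or $\epsilon$ tends to zero, although the pointwise bound (15) is.
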